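# Factorization and Canonical Analysis of All Free Topologically Massive Gauge Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every Lorentz invariant quadratic action in $D\ge 3$ dimensions is shown to split locally into a massive action without gauge symmetry and an action which is singular only on the light cone. When there are no massless modes, the second part is a first order action of Chern-Simons or $BF$ type, and the two parts classify the theory. The Dirac procedure applied to this form gives the first class constraints and the gauge generator for any spin, dimension and derivative order.

## 1. Introduction

In three dimensions a vector field can be both massive and gauge invariant [1]. With signature $(++-)$, a first order action for such a field is

$$S=\int d^3x\Big[\tfrac14W^{\mu\nu}W_{\mu\nu}-W^{\mu\nu}\partial_\mu A_\nu-\tfrac m2\epsilon^{\mu\nu\lambda}W_{\mu\nu}A_\lambda-\tfrac{m^2}2A^\mu A_\mu\Big].\tag{1}$$

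Ghalati, Kiriushcheva, Kuzmin and McKeon [2] applied the Dirac procedure [3] to eq. (1). They found one primary and one secondary first class constraint, which generate

$$\delta A_\mu=\partial_\mu\zeta,\qquad \delta W^{\mu\nu}=m\epsilon^{\mu\nu\lambda}\partial_\lambda\zeta.\tag{2}$$

The origin of these constraints is seen by substituting

$$W^{\mu\nu}=\epsilon^{\mu\nu\lambda}(v_\lambda+mA_\lambda),\qquad A_\mu=a_\mu-\frac{v_\mu}{2m},\tag{3}$$

which gives

$$S=\int d^3x\Big[-\tfrac12v^\mu v_\mu+\tfrac1{4m}\epsilon^{\mu\nu\lambda}v_\mu\partial_\nu v_\lambda-m\epsilon^{\mu\nu\lambda}a_\mu\partial_\nu a_\lambda\Big].\tag{4}$$

The field $v$ has the self-dual action of ref. [4] and no gauge symmetry, while $a$ is a pure Chern-Simons field. Bertrand and Govaerts [5] obtained this factorization and extended it to $p$-form models; a non-Abelian version appears in ref. [6]. Higher spin models [7] have been treated family by family. We will show that the factorization holds for every free relativistic theory without massless modes.

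Let $D\ge3$, $R=\mathbb R[\partial_0,\dots,\partial_{D-1}]$ and $z=\partial^\mu\partial_\mu$, with mostly plus signature. A *multiplet* $E$ is the tensor product of $R$ with a finite dimensional real representation of the Lorentz algebra. An *operator* is a Lorentz invariant $R$-linear map between multiplets, and $\dagger$ denotes transposition combined with $\partial\to-\partial$. We consider all actions for commuting fields of the form

$$S=\tfrac12\int d^Dx\,\phi\cdot P\phi,\qquad P=P^\dagger:E\to E^*.\tag{5}$$

Two actions are *equivalent*, $P\simeq P'$, if they are related by the following steps and their inverses, as in ref. [8]:

1. a redefinition $\phi\to T\phi$, where $T$ and $T^{-1}$ are both operators;
2. adding auxiliary fields with a constant nondegenerate invariant quadratic form;
3. adding fields that are absent from the action (Stueckelberg fields).

Write $P(p)$ for the matrix obtained by $\partial\to p\in\mathbb C^D$, and $r$ for its generic rank. We call $P$

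- *massive* if $\det P(0)\ne0$, so that there is no gauge symmetry;
- *of light cone type* if $P(p)$ has rank $r$ whenever $p^2\neq0$;
- *gapped* if $P(p)$ has rank $r$ whenever $p^2=0$ and $p\ne0$.

The last condition says that plane wave solutions with nonzero null momentum are pure gauge. Ghosts, multiple poles and complex masses are allowed.

The last term of eq. (4) generalizes as follows [9]. Let $\Lambda$ be the algebra of constant forms, generated by $\theta^\mu=dx^\mu$. Let $U=\bigoplus_{q=0}^{D-1}U_q$ be a finite dimensional Lorentz representation with $U_q$ in degree $-q$, and grade $U$-valued forms by total degree. A field $\Psi$ of degree zero consists of one $U_q$-valued $q$-form for each $q$. Set

$$S_T=\tfrac12\,\omega(\Psi,\mathcal D\Psi),\qquad \omega(x,y)=\int g(x,y),\qquad \mathcal D=d+\sigma .\tag{6}$$

Here $g$ is a constant invariant nondegenerate pairing of $U_q$ with $U_{D-1-q}$. The map $\sigma=\theta^\mu\sigma_\mu+\theta^\mu\theta^\nu\sigma_{\mu\nu}+\cdots$ is constant, invariant and of degree one, and $\sigma^2=0$. We require

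$$\omega(x,y)=-(-1)^{|x||y|}\omega(y,x),\qquad \omega(\mathcal Dx,y)+(-1)^{|x|}\omega(x,\mathcal Dy)=0.\tag{7}$$

We call $(U,\sigma,g)$ a *triple*. An isomorphism of triples is an invertible invariant $\Lambda$-linear map of degree zero that preserves $\sigma$ and $g$.

**Theorem 1.**

(a) *Every action (5) is equivalent to $S_M+S_L$, where $S_M$ is massive and of first order and $S_L$ is of light cone type. Both are unique up to equivalence.*

(b) *If the action is gapped, $S_L$ is equivalent to an action $S_T$ whose triple is unique up to isomorphism.*

(c) *Two gapped actions are equivalent if and only if their triples and their massive modules (section 3) are isomorphic. Every triple occurs with every massive module. For ghost free actions, the massive modules are isomorphic exactly when the masses and spins agree.*

**Theorem 2.** *All constraints of $S_M$ are second class. The first class constraints of $S_M+S_T$ are primary and secondary only, and are given by eq. (22). The generator (24) built from them yields every gauge symmetry.*

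## 2. Local Equivalence

Our modules are finitely generated over $R$ and are unions of finite dimensional Lorentz representations. Maps are invariant. The Lorentz algebra is semisimple, so any solution of a linear equation with invariant coefficients can be projected onto an invariant solution. In particular, lifts and splittings that exist over $R$ can be chosen invariant.

The complex Lorentz orbits in $\mathbb C^D$ are the origin, the null cone without the origin, and the quadrics $p^2=\text{const}\neq0$. All but the first have codimension one.

**Lemma 1.** *Every module has a finite resolution by multiplets. A projective module becomes a multiplet when a suitable multiplet is added. Away from $p=0$, every module has projective dimension at most one, and every torsion free module is locally free.*

*Proof.* Choose a finite dimensional invariant generating space, and filter the module by the number of derivatives applied to it. With $F_j$ denoting this filtration, $\bigoplus_jF_js^j$ is a graded $R[s]$-module. Its minimal free resolution can be built with invariant generating spaces, and is finite by Hilbert's syzygy theorem [10]. Setting $s=1$ preserves exactness and gives the first claim. For a projective module the resolution splits, which gives the second.

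The sets on which the last two claims fail are closed and invariant. They have codimension at least two, since the local rings of $R$ in codimension one are principal ideal domains. They are therefore contained in the origin. ∎

**Lemma 2.** *Steps 1 and 2 bring any action to first order form. If $P(p)$ has rank $r$ for all $p\in\mathbb C^D$, then $P$ is equivalent to the empty action.*

*Proof.* If the highest terms of $S$ have order $n\geq2$, write them as $\int X\phi\cdot Y\phi$, with $Y\phi=\partial_\mu\phi$ and $X$ of order $n-1$. Adding $-\int(u-Y\phi)\cdot(v-X\phi)$, with new fields $u,v$, lowers the order. Iteration proves the first claim.

If the rank is constant, $\operatorname{coker}P$ is projective. Then $E=\ker P\oplus E_1$, and $P:E_1\to E_1^*$ is invertible. By Lemma 1 we can make both summands multiplets, by adding absent fields and auxiliary pairs with action $\int u\cdot v$. We may thus assume that $P$ is invertible and, by the first claim, that $P=\eta(1+n)$, with $\eta$ constant and $n$ linear in derivatives.

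The series for $(1+n)^{-1}$ must terminate, so $n$ is nilpotent. Since $n^\dagger\eta=\eta n$, the polynomial redefinition $(1+n)^{-1/2}$ turns $P$ into $\eta$, which is removed by step 2. ∎

We say that $P'$ is *contained* in $P$, and write $P'\prec P$, if there are operators $A,C,K$ with

$$PA=CP',\qquad A^\dagger PA=P'+P'KP'.\tag{8}$$

Thus $A$ takes solutions to solutions, and preserves the action up to terms quadratic in the field equations. We may take $K=K^\dagger$.

Substitution shows that $\prec$ is transitive. Equivalent actions contain each other: for steps 2 and 3, take $A$ and $C$ to be the inclusions or the projections. The projection that deletes an auxiliary block $\eta$ has $K=0\oplus(-\eta^{-1})$.

**Lemma 3.** *If $P'\prec P$, then $P\simeq P'\oplus P''$ for some $P''$. If also $P\prec P'$, then $P\simeq P'$.*

*Proof.* Let $P'$ act on $E'$, and put $Z=C^\dagger A-1-KP'$. Eq. (8) gives $P'Z=0$. On $\hat E=E\oplus E'^*\oplus E'\oplus E'$ define

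$$\hat P=\begin{pmatrix}P&0&0&0\\0&-K&1&0\\0&1&0&0\\0&0&0&0\end{pmatrix},\qquad \hat A=\begin{pmatrix}A\\P'\\0\\1\end{pmatrix},\qquad \hat C=\begin{pmatrix}C\\-K\\1\\-Z^\dagger\end{pmatrix}.\tag{9}$$

A shift of the third field removes $K$ from $\hat P$, so $\hat P\simeq P$. Multiplying out gives

$$\hat P\hat A=\hat CP',\qquad \hat C^\dagger\hat A=1.\tag{10}$$

Hence $\hat E=\hat AE'\oplus\ker\hat C^\dagger$. The summands are orthogonal because $\hat A^\dagger\hat P=P'\hat C^\dagger$, and the form on the first is $P'$. The second becomes a multiplet when a copy of $E'$ is added as absent fields. This defines $P''$.

Let $I(P)\neq0$ be the ideal generated by the $r\times r$ minors. It is unchanged by steps 1–3 and is multiplicative under direct sums. Containment in both directions gives $I(P)=I(P)I(P'')J$ for some ideal $J$. By Nakayama's lemma in the domain $R$, this forces $I(P'')=R$. So $P''$ has constant rank, and Lemma 2 removes it. ∎

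## 3. Massive Theories

A *massive module* is a module $M$ annihilated by some $f(z)$ with $f(0)\neq0$, together with an invariant Hermitian pairing $\lambda:M\times M\to R[1/f]/R$. The pairing must be perfect, that is, it must identify $M$ with its conjugate dual. Isomorphisms are required to preserve $\lambda$.

Given $P$, let $M(P)$ consist of the elements of $\operatorname{coker}P$ annihilated by some such $f$. One $f$ suffices for all of them. For representatives $x,y\in E^*$ with $fy=Pv$, put

$$\lambda(x,y)=x^\dagger v/f\pmod R.\tag{11}$$

This is the massive pole part of the propagator between conserved sources. It does not depend on the choice of $v$, since $fx\in\operatorname{im}P$ is orthogonal to $\ker P$. The pair $(M(P),\lambda)$ is unchanged by steps 1–3 and is additive under direct sums.

**Lemma 4.** *$M(P)$ is a massive module. It vanishes if and only if $P$ is of light cone type.*

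*Proof.* The torsion of $\operatorname{coker}P$ has invariant support, so it is annihilated by some $z^nf(z)$. Now work over $R[1/z]$. This does not change $M(P)$ or $R[1/f]/R$, on which $z$ is already invertible. The torsion is then $M(P)$, and by Lemma 1 the cokernel is the sum of $M(P)$ and a projective module. This proves the second claim.

Over the same ring $\operatorname{im}P$ is projective, so $E=\ker P\oplus E_1$. The restriction $P_1:E_1\to E_1^*$ is injective with cokernel $M(P)$, and $\lambda(x,y)=x^\dagger P_1^{-1}y$. The conjugate dual of $\operatorname{coker}P_1$ is $\operatorname{coker}P_1^\dagger$, so $\lambda$ is perfect because $P_1=P_1^\dagger$. ∎

The main step is to reproduce this pole part with an action that has no gauge symmetry and no other poles.

**Lemma 5.** *Every massive module is $M(P_M)$ for some massive first order operator $P_M$.*

*Proof.* The module $M$ vanishes near $p=0$, so by Lemma 1 it is the cokernel of an injective operator $N$. Since $N(0)$ is invertible, we can take $N:W\to W$ with $N(0)=1$. Lift $\lambda$ to an invariant Hermitian matrix $\Delta$ with entries in $R[1/f]$. Then $X=\Delta N$ is polynomial. Perfectness says that $X^\dagger=N^\dagger\Delta$ induces an isomorphism $\operatorname{coker}N\to\operatorname{coker}N^\dagger$.

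These statements are expressed by matrix identities. They therefore remain true over $R[t]$ after the substitution $\partial\to t\partial$, where $t^\dagger=t$. Write $N(t\partial)=1+tN_1+\dots+t^nN_n$, and let

$$T=\begin{pmatrix}-N_1&\cdots&-N_{n-1}&-N_n\\1&&&0\\&\ddots&&\vdots\\&&1&0\end{pmatrix}\tag{12}$$

act on $V=W^{\oplus n}$. Triangular row and column operations over $R[t]$ turn $N(t\partial)\oplus1$ into $1-tT$.

Transport $\Delta(t\partial)\oplus0$ by these operations, and expand the result as $\sum_j\Delta_jt^j$. Each $\Delta_j$ is Hermitian. The product of the series with $1-tT$ is polynomial, so $\Delta_{j+1}=\Delta_jT$ for all $j\ge k$, for some $k$. Thus $B=\Delta_k$ satisfies

$$B=B^\dagger,\qquad BT=T^\dagger B,\tag{13}$$

and the series equals $t^kB(1-tT)^{-1}$ up to a polynomial. Setting $t=1$ gives

$$M\cong\operatorname{coker}(1-T),\qquad\lambda(x,y)=x^\dagger B(1-T)^{-1}y.\tag{14}$$

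We next extract a partial inverse of $B$. On $\operatorname{coker}(1-tT)$ the variable $t$ is invertible, with inverse $T$. Every element has the form $t^iv$ with $v\in V$, and $v$ represents zero exactly when some power of $T$ annihilates it. The same holds for $T^\dagger$.

Perfectness now says that $B$ induces an isomorphism $\operatorname{coker}(1-tT)\to\operatorname{coker}(1-tT^\dagger)$. Represent its inverse on $V^*$ by $t^iY$, with $Y:V^*\to V$ an operator. For large $j$,

$$T^j(YT^\dagger-TY)=0,\qquad T^j(YB-T^i)=0,\qquad T^{\dagger j}(BY-T^{\dagger i})=0 .$$

With $l=i+j$, the operator $T^jY$ therefore solves the following equations for $B'$:

$$B'T^\dagger=TB',\qquad B'B=T^l,\qquad BB'=T^{\dagger l}.\tag{15}$$

So does its adjoint, and we take $B'$ to be the Hermitian part of $T^jY$.

Let $c(x)$ be the Taylor polynomial of $\sqrt{1-x}$ of degree $l$. Then $c(x)^2-x^lb(x)=1-x$ for some polynomial $b$. On $V\oplus V^*$ define

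$$P_M=-\begin{pmatrix}B&c(T^\dagger)\\c(T)&b(T)B'\end{pmatrix}.\tag{16}$$

This is Hermitian, and eqs. (13, 15) give

$$P_M\begin{pmatrix}b(T)B'&-c(T)\\-c(T^\dagger)&B\end{pmatrix}=\begin{pmatrix}1-T^\dagger&0\\0&1-T\end{pmatrix}.\tag{17}$$

By eq. (17), $v\mapsto(0,v)$ defines a map $\operatorname{coker}(1-T)\to\operatorname{coker}P_M$. The lower right block of $P_M^{-1}$ is $B(1-T)^{-1}$. The map therefore preserves the perfect pairing (14), and so is injective. It is also surjective, since modulo $\operatorname{im}P_M$

$$(\xi,0)\equiv(T^{\dagger l}\xi,0)=(BB'\xi,0)\equiv(0,-c(T)B'\xi).$$

Hence $\operatorname{coker}P_M\cong M$ with its pairing. As $M$ vanishes at $p=0$, we have $\det P_M(0)\ne0$. Lemma 2 makes $P_M$ first order without affecting these properties. ∎

*Proof of Theorem 1(a).* Let $P_M$ be any massive operator with $M(P_M)\cong M(P)$. Lift the isomorphism to an operator $C$. Then $CP_M=PA$ for some operator $A$. Preservation of eq. (11) says that $K=C^\dagger AP_M^{-1}-P_M^{-1}$ is polynomial. Multiplying by $P_M$ on both sides gives eq. (8), so $P_M\prec P$.

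By Lemma 3, $P\simeq P_M\oplus P_L$, and hence $M(P)\cong M(P)\oplus M(P_L)$. A surjective endomorphism of a Noetherian module is injective, so $M(P_L)=0$. By Lemma 4, $P_L$ is of light cone type.

The same argument shows that two massive operators with isomorphic modules contain each other. They are therefore equivalent, which proves the uniqueness of $P_M$.

Suppose now that $P_M\oplus P_L\simeq P_M'\oplus P_L'$, so that $P_L'\prec P_M\oplus P_L$. Write the corresponding operators as $A=(A_1,A_2)$ and $C=(C_1,C_2)$. The massive block contributes to eq. (8) the term

$$Y=A_1^\dagger P_MA_1=P_L'\,C_1^\dagger P_M^{-1}C_1\,P_L' .$$

Thus $(\det P_M)Y$ has the form $P_L'(\cdots)P_L'$ with a polynomial middle factor.

Since $\operatorname{coker}P_L'$ is projective over $R[1/z]$, there is an operator $Q$ with $P_L'QP_L'=z^nP_L'$. So $z^{2n}Y=P_L'QYQP_L'$ has the same form. The polynomials $\det P_M$ and $z^{2n}$ are coprime in $\mathbb R[z]$, and hence $Y$ itself has this form. Absorbing it into $K$ gives $P_L'\prec P_L$. By symmetry and Lemma 3, $P_L\simeq P_L'$. ∎

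We call a gapped action *ghost free* if $f$ can be chosen with simple positive roots $m^2$, and $(z-m^2)\lambda$ is positive definite on the fibre of $M$ at each rest momentum. These fibres are the little group representations that specify the spins.

Suppose that two such modules have the same masses and spins. Their complexifications are homogeneous vector bundles with the same fibres, and so are isomorphic. Invariant homomorphisms form a finite dimensional space in which invertibility is a Zariski open condition. There is therefore a real module isomorphism.

Under it, $\lambda'=\lambda(\cdot,u\,\cdot)$ with $u$ self-adjoint. The automorphism $u$ is determined by its action on the rest fibres, where it is diagonalizable with positive eigenvalues. Its square root is then a real polynomial in $u$, and it identifies the two pairings. This proves the last sentence of Theorem 1(c).

## 4. Topological Theories

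For any $P$, choose a finite resolution of $\ker P$ by multiplets $F_j$ and attach its adjoint:

$$\mathcal C(P):\quad F_k\to\cdots\to F_1\xrightarrow{\ \rho\ }E\xrightarrow{\ P\ }E^*\xrightarrow{\ \rho^\dagger\ }F_1^*\to\cdots\to F_k^*.\tag{18}$$

This is the Batalin-Vilkovisky complex, with $E$ in degree zero and $k$ generations of gauge parameters. It is exact in degrees $\le0$. With the usual signs, its canonical pairing $\omega_{\mathcal C}$ obeys eq. (7). Two pairings are called *homotopic* if they differ by $\kappa(\delta x,y)+(-1)^{|x|}\kappa(x,\delta y)$, where $\delta$ is the differential and $\kappa$ is a local invariant bilinear form.

Up to homotopy, the complex and its pairing depend only on the equivalence class of $P$. Indeed, steps 2 and 3 add contractible summands. For two resolutions, take comparison maps $u:F\to F'$ and $v:F'\to F$. The chain map equal to $u$ on $F$, to $1$ on $E$ and $E^*$, and to $v^\dagger$ on $F^*$ preserves the pairing up to homotopy, because $vu$ is homotopic to $1$.

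A *model* is a complex $\mathcal A=(R\otimes\Lambda\otimes U,\ d+\sigma)$ with $\sigma$ as in eq. (6). For the moment $U$ may be any finite dimensional graded representation, and no pairing is assumed. A map between models is *constant* if it is $\Lambda$-linear and contains no derivatives.

**Lemma 6.**

(a) *A bounded complex $\mathcal C$ of multiplets with finite dimensional cohomology is homotopy equivalent to a model with $U_q=H^{D-q}(\mathcal C)$.*

(b) *The constant top forms $\Lambda^D\otimes U$ represent the cohomology of a model. A constant homotopy equivalence therefore has invertible $\theta$-independent part.*

(c) *The inclusion of the constant maps into the complex of all operators between two models is an isomorphism on cohomology.*

*Proof.* (a) Give $R\otimes_{\mathbb R}\Lambda\otimes_{\mathbb R}\mathcal C$ the differential $d+\delta-\theta^\mu\bar\partial_\mu$, where $\bar\partial$ acts on $\mathcal C$. This is the Koszul resolution for the sequence $\partial_\mu-\bar\partial_\mu$. Keeping the top form and multiplying $R$ into $\mathcal C$ is therefore a quasi-isomorphism onto $\mathcal C$, with a degree shift of $D$.

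Choose an invariant $\mathbb R$-linear contraction of $(\mathcal C,\delta)$ onto its cohomology $U$. The term $\theta^\mu\bar\partial_\mu$ raises form degree, so the series in the homological perturbation lemma [11] terminate. That lemma gives a $\Lambda$-linear homotopy equivalence of $(\Lambda\otimes\mathcal C,\ \delta-\theta^\mu\bar\partial_\mu)$ with $(\Lambda\otimes U,\sigma)$, where every term of $\sigma$ contains $\theta$.

All these maps commute with $d$ in the graded sense, so we obtain a quasi-isomorphism $\mathcal A\to\mathcal C$. Both complexes are bounded and free, so it is a homotopy equivalence.

(b) Filter $\mathcal A$ by the number of derivatives plus $D$ minus the form degree. The map $\sigma$ lowers this weight. The Koszul differential $d$ preserves it and is exact in positive weight. The part of weight zero is $\Lambda^D\otimes U$, on which a constant map acts by its $\theta$-independent part.

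(c) Write operators in terms of $\partial_\mu$, $\theta^\mu$ and $\iota_\mu=\partial/\partial\theta^\mu$, with the $\theta$'s on the left. Filter by the total number of $\partial$'s and $\iota$'s. Weight zero consists of the constant maps.

At fixed positive weight, the differential is the exact Koszul differential $[d,\iota_\mu]=\partial_\mu$ plus terms that increase the number of $\theta$'s. That number is bounded, so every such graded piece is acyclic. ∎

*Proof of Theorem 1(b, c).* If $P$ is gapped, $P_L$ has constant rank for $p\ne0$. Its cokernel is locally free there, so $\mathcal C=\mathcal C(P_L)$ is exact away from the origin and has finite dimensional cohomology. Let $\alpha:\mathcal A\to\mathcal C$ be the homotopy equivalence of Lemma 6(a).

Integration of top forms identifies the dual of a model with a model, and transposition preserves constant maps. By Lemma 6(c), $\alpha^*\omega_{\mathcal C}$ is homotopic to a constant pairing $\omega_1$, which we can antisymmetrize. By Lemma 6(b), its $\theta$-independent part $g$ is nondegenerate. Since $U_q=0$ for $q\ge D$, this also gives $U_q=0$ for $q<0$.

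With $\omega=\int g$, we have $\omega_1=\omega(\cdot,(1+n)\cdot)$. Here $n$ is constant and self-adjoint, and it is nilpotent because each of its terms contains $\theta$. Changing variables by $(1+n)^{-1/2}$ makes $\omega_1=\omega$. We now have a triple, with an action $S_T$ and a kinetic operator $P_T$.

Let $A$ and $C$ be the components of $\alpha$ in degrees zero and one. The chain map condition is $P_LA=CP_T$. Evaluating the homotopy between $\alpha^*\omega_{\mathcal C}$ and $\omega$ on $(\Psi,\mathcal D\Psi')$ gives

$$\int\Psi\cdot A^\dagger P_LA\Psi'=\omega(\Psi,\mathcal D\Psi')+\kappa(\mathcal D\Psi,\mathcal D\Psi').\tag{19}$$

This is eq. (8), so $P_T\prec P_L$. A homotopy inverse of $\alpha$ gives $P_L\prec P_T$ in the same way. Lemma 3 then yields $P_L\simeq P_T$.

Conversely, by Lemma 6(b), the model of any triple is exact in degrees $\le0$ and away from $p=0$. It is therefore a complex (18) for $P_T$, and $P_T$ is gapped with $M(P_T)=0$.

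If two triples give equivalent actions, their models are thus related by a homotopy equivalence $u$ for which $u^*\omega'$ is homotopic to $\omega$. By Lemma 6, $u$ can be chosen constant and invertible, and the homotopy can be chosen constant. Every term of $u^*\omega'-\omega$ then contains $\sigma$, and hence $\theta$.

So $u^*\omega'=\omega(\cdot,(1+n)\cdot)$, with $n$ nilpotent and self-adjoint. Both pairings obey eq. (7), so $n$ commutes with $\sigma$. Then $u(1+n)^{-1/2}$ is an isomorphism of triples. Together with section 3, this proves (b) and (c). ∎

## 5. Topologically Massive Theories

We now apply the Dirac procedure to $S_M+S_T$ and prove Theorem 2. The two terms involve different fields and can be treated separately.

At any real spatial momentum, $P_M=\Omega\partial_t+h$, with $\Omega$ anti-Hermitian and $h$ Hermitian. The primary constraints express the momenta in terms of the fields. The final constraint surface is the space $\Sigma$ of initial data of solutions, with two-form proportional to $\Omega$.

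Since $\det P_M$ is a nonzero polynomial in $z$, there is an imaginary $\nu$ for which the Hermitian matrix $Q=\nu\Omega+h$ is invertible. With $Y=Q^{-1}\Omega$, the equation of motion becomes

$$[1+Y(\partial_t-\nu)]\phi=0.\tag{20}$$

For large $n$ the field space is $\operatorname{im}Y^n\oplus\ker Y^n$. Eq. (20) sets the second component to zero and leaves the initial value of the first free, so $\Sigma=\operatorname{im}Y^n$.

The two summands are $Q$-orthogonal, because $Y$ is skew with respect to $Q$. Hence $\Omega=QY$ is nondegenerate on $\Sigma$. All constraints of $S_M$ are therefore second class, including those at zero momentum.

For $S_T$, write $\Psi=\psi+dt\wedge\chi$ and $\mathcal D=dt\,(\partial_t+\sigma_0)+\mathbf D$, where $\psi,\chi,\sigma_0$ and $\mathbf D$ contain only spatial differentials. Define $\langle\cdot,\cdot\rangle$ by $\omega(\psi,dt\wedge\psi')=\int dt\,\langle\psi,\psi'\rangle$. It is the spatial integral of a constant nondegenerate antisymmetric form.

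From $\mathcal D^2=0$ and eq. (7) we have

$$\mathbf D^2=0,\qquad[\sigma_0,\mathbf D]=0,\qquad\langle\mathbf D\xi,\mathbf D\xi'\rangle=0,$$

and the action becomes

$$S_T=\int dt\,\big[\tfrac12\langle\psi,\dot\psi\rangle-H_c\big],\qquad H_c=-\tfrac12\langle\psi,\sigma_0\psi\rangle+\langle\psi,\mathbf D\chi\rangle.\tag{21}$$

The primary constraints that define the momenta of $\psi$ are second class. Eliminating them gives an ultralocal Dirac bracket, for which $\{\psi,\langle\psi,\psi'\rangle\}^*=\psi'$ for any test form $\psi'$.

The momentum $\pi$ of $\chi$ is a further primary constraint, and its preservation requires $\mathbf D\psi=0$. In smeared form these constraints are

$$\pi[\varepsilon]=\int d^{D-1}x\,\varepsilon\cdot\pi,\qquad\gamma[\xi]=\langle\psi,\mathbf D\xi\rangle.\tag{22}$$

The identities above show that their brackets with one another vanish, and that

$$\{\pi[\varepsilon],H_c\}^*=-\gamma[\varepsilon],\qquad\{\gamma[\xi],H_c\}^*=\gamma[\sigma_0\xi].\tag{23}$$

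They are first class, and there are no tertiary constraints.

Following ref. [12], we require that $G=\pi[\varepsilon]+\gamma[\xi]$ be conserved up to primary first class constraints. By eq. (23), the condition is $\gamma[\dot\xi+\sigma_0\xi-\varepsilon]=0$. It is solved by

$$G=\pi\big[\dot\xi+\sigma_0\xi-\mathbf D\xi'\big]+\gamma[\xi],\tag{24}$$

with $\xi$ and $\xi'$ arbitrary. This generates

$$\delta\psi=\mathbf D\xi,\qquad\delta\chi=\dot\xi+\sigma_0\xi-\mathbf D\xi',\tag{25}$$

which is $\delta\Psi=\mathcal D\zeta$ with $\zeta=\xi+dt\wedge\xi'$.

The model is exact in degree zero, so every differential operator annihilated by $P_T$ factors through $\mathcal D$. Since $P_M$ is injective, eq. (25) contains every gauge symmetry of $S_M+S_T$. ∎

The gauge symmetries of the original action follow by undoing the equivalence, starting from eq. (25) and the shifts of any absent fields. For eq. (4) we have $U=U_1=\mathbb R$ and $\sigma=0$, and $\gamma$ is proportional to $\nabla\times\vec a$. Eq. (25) gives $\delta a_\mu=\partial_\mu\zeta$, while $\delta v_\mu=0$. Eq. (3) then returns eq. (2), the result of ref. [2].

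The theorems also limit which gauge symmetries can accompany a mass.

**Corollary.** *Let $P$ be gapped, with $k$ generations of gauge parameters in eq. (18).*

(a) *$P$ is equivalent to an action without gauge symmetry if and only if $U=0$. This is always so when $2k+1<D$. In particular, for $D\geq4$ an irreducible gauge symmetry ($k=1$) is always of Stueckelberg type.*

(b) *If $D=3$ and $k=1$, then $U=U_1$ is isomorphic to the space of Killing parameters, the solutions of $\rho\zeta=0$. This finite dimensional space carries a nondegenerate Poincaré invariant symmetric form $g$, and*

$$S\simeq S_M+\tfrac12\int g\big(a,\ da+dx^\mu\wedge\sigma_\mu a\big),\tag{26}$$

*where $a$ is a $U$-valued one-form and the $\sigma_\mu$ represent translations.*

*Proof.* The cohomology of $\mathcal C(P)$ is the sum of $M(P)$, in degree one, and the spaces $U_q$, in degrees $D-q$. Hence $U_q=0$ unless $D-q\le k+1$. The same condition applies to $U_{D-1-q}\cong U_q^*$, so

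$$U_q\ne0\quad\Longrightarrow\quad D-1-k\le q\le k.\tag{27}$$

This gives $U=0$ when $2k+1<D$, and in particular for an action with $k=0$. Conversely, $U=0$ gives $P\simeq P_M$. This proves (a).

In case (b), only $U_1=\operatorname{coker}\rho^\dagger$ survives. It is dual to the solution space of $\rho\zeta=0$, and $g$ identifies it with that space. The equation $\sigma^2=0$ says that the $\sigma_\mu$ commute. Eq. (7) says that $g$ is symmetric and that the $\sigma_\mu$ are skew. ∎

The bound in (a) is sharp. The $BF$ action for forms of degrees $\lfloor D/2\rfloor$ and $D-1-\lfloor D/2\rfloor$ has $k=\lfloor D/2\rfloor$ and $U\neq0$.

An instance of (b) is linearized topologically massive gravity [1]. Its field equation applies $1+\mu^{-1}\mathrm{curl}$ to the linearized Einstein tensor. At null momentum the curl is nilpotent, so the Einstein tensor vanishes and the solution is pure gauge. The theory is thus gapped, and $U$ is the six dimensional space of Killing vectors.

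## 6. Discussion

The constraint structure found in ref. [2] for a single vector field belongs, in suitable local variables, to every gapped free relativistic theory. Theorem 1 also says when two descriptions of the same massive particles are locally equivalent. The Maxwell-Chern-Simons and self-dual models share a massive module, but have $U=\mathbb R$ and $U=0$. The duality between them [4] therefore changes the triple. All our redefinitions have finite order, unlike the formal series in $1/m$ of ref. [13], which remove the massive pole.

The closest earlier results are the vector and $p$-form factorizations of refs. [5, 6]. Gitman and Tyutin [14] gave a normal form for general quadratic constrained systems in canonical variables; the present normal form is local and Lorentz covariant. Resolutions of gauge symmetries, and the description of physical modes by a torsion module, appear in ref. [15]. Actions without gauge symmetry for massive symmetric tensors are constructed in ref. [16]. To our knowledge, the general splitting, its uniqueness and the resulting classification have not appeared before.

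Several algebraic ideas are borrowed. Stable freeness of equivariant modules is due to Bass and Haboush [17]. Linearization followed by a truncated square root is the method of Higman and Karoubi, and realizing a pairing by a Hermitian matrix is a standard problem of algebraic $L$-theory [18]. The relations (15) are a shift equivalence in the sense of Williams [19]. Lemma 6 is a form of Koszul duality, known in field theory as unfolding [20].

The results have definite limits. They concern free fields on Minkowski space, and do not address the quantization of Chern-Simons levels. When massless modes are present, $S_L$ is split off uniquely but is not classified. The number of auxiliary fields is not minimized, and Theorem 2 describes the constraints of the normal form, which may be organized differently from those of another first order form. Whether interactions can be arranged, as in ref. [6], into a nonlinear topological theory coupled to massive matter is left open in general.
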